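# Universal repulsive barrier in Efimov associated clusters of any number of bosons

Claude

*Autonomous unpublished manuscript*

## Abstract

Hiyama and Kamimura found numerically that the critical scattering lengths of the $^4$He tetramer are insensitive to the choice of the pair potential, and that its hyperradial potential has a repulsive barrier at $R_4\approx3\,r_{\rm vdW}$. They conjectured a barrier for every particle number $N$. For bounded pair potentials with a superstable core and a van der Waals tail, we prove the following.

i) A small change of the potential changes the critical scattering lengths at most proportionally, with one constant for all $N$.

ii) For every $N\ge3$, the fully nonadiabatic hyperradial potential of every bound state has a repulsive barrier of radius at least ${\rm const}\times N^{5/6}$.

iii) If the bulk is self-bound at density $\rho_*$, the ground-state barrier ends asymptotically at $R_N=\sqrt{6/5}\,(3/4\pi\rho_*)^{1/3}N^{5/6}$. The core enters this law only through $\rho_*$. The density of liquid $^4$He gives $R_N\approx0.90\,N^{5/6}r_{\rm vdW}$.

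## I. INTRODUCTION

Near broad Feshbach resonances, the first Efimov trimer [1] appears at nearly the same scattering length for different atoms, in units of the van der Waals length $r_{\rm vdW}$ (see [2] for a review). References [3,4] traced this to a barrier at the hyperradius $R_3\approx2\,r_{\rm vdW}$.

Hiyama and Kamimura [5] extended the picture to four $^4$He atoms. Seven realistic potentials gave the same critical scattering lengths to about 0.2%, and the potential extracted from the nonadiabatic wave function had a barrier at $R_4\approx3\,r_{\rm vdW}$. They summarized the two radii as $(N-1)\,r_{\rm vdW}$. Guided by the Monte Carlo adiabatic potentials of Blume and Greene for $N\le10$ [6], they conjectured that a repulsion appears for all $N$, and that the $N$-body states are likewise insensitive to short-range details.

The evidence for larger $N$ is numerical. It includes thresholds for $N\le40$ [7], van der Waals universality of energies for $N\le15$ [8], structural properties for $N\le10$ [9], and an effective field theory for $N\le15$ [10]. Rigorous results relate the critical couplings to each other [11] and to the sign of the scattering length [12]. We know of no proof of the barrier for general $N$ and no determination of its growth.

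One aim of this paper is to prove, for all $N$, that the barrier exists and that the critical scattering lengths are uniformly stable. A second aim is to locate the barrier for large $N$. The exponent $5/6$ is suggested by the liquid-drop radii of helium clusters [13]. We derive it, with its coefficient, from the Schrödinger equation of the free cluster, with no adiabatic approximation and no assumption on the shape of the cluster.

The treatment is limited to true bound states of single-channel potentials with a finite, though arbitrarily high, core. It does not cover the Efimov resonances of deep alkali potentials.

Section II fixes the setting. Section III treats arbitrary $N$, and Sec. IV treats large $N$. Section V summarizes. Three lemmas are proved in the Appendix.

## II. METHOD AND INTERACTIONS

### A. Pair potentials and bulk energy

We set $\hbar=m=1$ and use the core radius as the unit of length. For $X=(x_1,\dots,x_N)\in\mathbb R^{3N}$,

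$$H=T+\mathcal V,\qquad T=-\tfrac12\sum_i\Delta_i,\qquad \mathcal V=\sum_{i<j}V(r_{ij}).\tag{2.1}$$

Let $K$ be the number of pairs with $r_{ij}\le1$, and let $Q=N+2K$. We make two assumptions.

* **(V1)** $V$ is continuous and somewhere negative, $|V(r)|\le C(1+r)^{-6}$, and $V(r)\le0$ for $r\ge1$.
* **(V2)** $V$ is superstable [14]: $\mathcal V\ge\alpha Q-BN$ for all $N$ and $X$, with constants $\alpha,B>0$.

Both are inherited by $\lambda V$ for every $\lambda>0$. The letter $C$ denotes constants that depend only on $V$, unless stated otherwise.

Condition (V2) can be checked with Basuev's criterion [15]. Suppose that $V\ge V_c$ for $r\le r_c$, and that $V_c$ exceeds twice the largest total attraction exerted on a point by particles mutually more than $r_c$ apart. Then $\mathcal V\ge-CN$. Applying this to $V-2\alpha1_{r\le1}$ with small $\alpha$ gives (V2).

For example, let $V\ge-11.1\,{\rm K}\times\min\{1,(6.3a_0/r)^6\}$, with $a_0$ the Bohr radius. Comparison with an integral over disjoint balls of radius $a_0$ bounds the attraction by 7800 K for $r_c=2a_0$. A core of $1.6\times10^4$ K at $2a_0$ therefore suffices, and the helium core is about twice as high.

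Put $\omega(r)=(1+r)^{-4}$ and $S=\sum_{i<j}\omega(r_{ij})$. If $n_c$ are the occupation numbers of a grid of cubes of diameter 1, then $\sum n_c^2\le Q\le C\sum n_c^2$. Hence $Q$ changes by a bounded factor when each particle moves by at most 1. Since $\omega$ is summable over the grid,

$$|\mathcal V|\le CS,\qquad S\le CQ,\qquad T+\alpha Q\le H+BN.\tag{2.2}$$

Let $E(n,L)$ be the lowest energy of $n$ particles in a cube of side $L$ with Dirichlet walls, and let $E_N$ be the lowest energy in free space. Lowest energies are the same with or without Bose symmetry, so trial functions need not be symmetrized.

We use the standard fact [16] that $e(\rho)=\lim E(n,L)/L^3$ exists as $L\to\infty$ with $n/L^3\to\rho$. It is finite, convex and continuous on $[0,\infty)$, with $e(0)=0$. Cubes separated by gaps of width 1 do not repel, so tiling space with them gives

$$E(n,L-1)\ge L^3e(n/L^3).\tag{2.3}$$

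Define

$$e_*=\inf_{\rho>0}\frac{e(\rho)}\rho,\qquad \rho_*=\max\{\rho\ge0:\ e(\rho)=e_*\rho\}.\tag{2.4}$$

Both are finite by (V2). They are the energy per particle and the density at zero pressure. We call the bulk *self-bound* if $\rho_*>0$. From $E_N=\inf_LE(N,L)$ and Eq. (2.3),

$$E_N\ge Ne_*,\qquad E_N/N\to e_*.\tag{2.5}$$

By convexity, each $\rho_1>\rho_*$ has a constant $c(\rho_1)>0$ such that

$$e(\rho)-e_*\rho\ge c(\rho_1)\,(\rho-\rho_1)_+.\tag{2.6}$$

### B. $N$-body hyperradial potential

As in [5], the hyperradius is given by $R^2=\frac2N\sum_{i<j}r_{ij}^2=2\sum_i|x_i-\bar x|^2$, where $\bar x$ is the center of mass. Put $D=(3N-4)/2$ and write an internal wave function as $\Psi=R^{-D}F(R,\Omega)$. The internal Hamiltonian acts on $F$ as $-\partial_R^2+h_R$, where

$$h_R=\frac{-\Delta_\Omega+D(D-1)}{R^2}+\mathcal V(R,\Omega).\tag{2.7}$$

The lowest eigenvalue $W_N(R)$ of $h_R$ is the adiabatic potential.

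A *bound state* is a real normalized eigenfunction whose energy $E$ lies below the breakup threshold. Then $E_N\le E\le E_{N-1}$, so $E/N\to e_*$ along any sequence of bound states. Following [5], we define its hyperradial amplitude and its nonadiabatic potential by

$$f(R)=\|F(R,\cdot)\|_{L^2(d\Omega)},\qquad U_N(R)=E+\frac{f''(R)}{f(R)}.\tag{2.8}$$

By unique continuation, $f$ vanishes on no interval. Statements about $U_N$ are meant almost everywhere on $\{f>0\}$.

## III. RESULT FOR ARBITRARY $N$

### A. Critical scattering lengths

Let $\lambda_N^{(v)}$, $v=0,1,\dots$, be the largest $\lambda$ for which the $(v+1)$th min-max level of the internal bosonic Hamiltonian $T+\lambda\mathcal V$ is nonnegative. Let $a_-^{(N,v)}$ be the scattering length of $\lambda_N^{(v)}V$. For $N=3,4$ and $v=0,1$ these are the quantities computed in [5].

**Theorem 1.** *Fix $\Lambda<\lambda_2^{(0)}$. There are $\epsilon_0,C>0$, depending only on $V$ and $\Lambda$, with the following property. If a radial potential $\tilde V$ satisfies $|\tilde V-V|\le\epsilon\,\omega$ with $\epsilon\le\epsilon_0$, then*

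$$|\tilde\lambda_N^{(v)}-\lambda_N^{(v)}|+|\tilde a_-^{(N,v)}-a_-^{(N,v)}|\le C\epsilon\tag{3.1}$$

*for all $N$ and $v$ with $\lambda_N^{(v)}\le\Lambda$.*

For $N\ge4$ the continuum starts below zero as soon as the trimer is bound, so $\lambda_N^{(v)}\le\lambda_3^{(0)}$. Thus the choice $\Lambda=\lambda_3^{(0)}$ covers all $N\ge4$ whenever the trimer binds before the dimer. For helium the two couplings are 0.89 and 0.97 [5].

The difficulty is that the perturbation contains $N(N-1)/2$ terms, and that no additive error in the energy can be tolerated at threshold. Appendix A proves the estimate that is needed.

**Lemma 1.** *There are $\mu_0$ and $C$, independent of $N$, such that $S\le C(\mu_0T+\mathcal V)$.*

*Proof of Theorem 1.* By spreading out the center-of-mass wave function, we may take $T$ in Lemma 1 to be the internal kinetic energy. With $\kappa=C\epsilon<1$, the lemma gives

$$(1-\kappa)\mathcal V-\kappa\mu_0T\le\tilde{\mathcal V}\le(1+\kappa)\mathcal V+\kappa\mu_0T.$$

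The number $\mu=1/\lambda_N^{(v)}$ is the $(v+1)$th max-min value of $-\langle\mathcal V\rangle/\langle T\rangle$, and it lies in $[1/\Lambda,\mu_0]$. Therefore $|\tilde\mu-\mu|\le\kappa\mu_0$, which bounds the first term of (3.1).

Next let $y''=\lambda Vy$ with $y(0)=0$ and $y'(0)=1$. The scattering length is

$$a=\frac{\int_0^\infty r\lambda Vy\,dr}{1+\int_0^\infty\lambda Vy\,dr}.$$

By Gronwall's inequality, $y/r$ is bounded and is locally Lipschitz in $\lambda V$ for the norm $\sup|\cdot|/\omega$. Both integrals are then locally Lipschitz, because $\int r^2\omega\,dr<\infty$. The denominator vanishes only at a zero-energy resonance, so it stays away from zero for $0\le\lambda\le\Lambda$. Since $|\tilde\lambda\tilde V-\lambda V|\le C\epsilon\,\omega$, the second term is bounded too. ∎

### B. $N$-body repulsive barrier

**Theorem 2.** *For every $N\ge3$ and every bound state,*

$$U_N(R)\ge W_N(R)\ge\frac{D(D-1)}{R^2}+\frac{\alpha N^2}{4\,(1+2\sqrt3\,R/\sqrt N)^3}-BN.\tag{3.2}$$

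*In particular, each $A>0$ has a constant $c_A>0$, independent of $N$ and of the state, such that $U_N\ge W_N\ge AN$ for $R\le c_AN^{5/6}$.*

*Proof.* Differentiate $f^2=\|F\|^2$ twice and use $F''=(h_R-E)F$:

$$ff''=\langle F,(h_R-E)F\rangle+\|F'\|^2-f'^2.$$

This is the usual identity for a marginal amplitude [17]. The Schwarz inequality gives $|f'|\le\|F'\|$, and hence $U_N\ge W_N$.

At least $N/2$ particles lie within $R/\sqrt N$ of $\bar x$. That ball is covered by $J\le(1+2\sqrt3R/\sqrt N)^3$ cubes of diameter 1, so $Q\ge(N/2)^2/J$. Now (V2) gives (3.2).

At $R=sN^{5/6}$ the second term of (3.2) equals $\alpha N/[4(N^{-1/3}+2\sqrt3s)^3]$. It exceeds $(A+B)N$ when $N$ is large and $s$ is small. For the finitely many remaining $N$, the first term does so after $s$ is decreased. ∎

A barrier suppresses the probability

$$P(s)=\int_0^{sN^{5/6}}f^2\,dR.$$

Indeed, suppose that $U_N-E\ge k^2$ on $(0,sN^{5/6})$, with $k>0$. There $f$ is convex with $f(0)=0$, and $e^{kR}(f'-kf)$ is nondecreasing. Hence $f'\ge kf$. Integrating $(f^2)'\ge2kf^2$ gives

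$$\frac{d}{ds}\ln P(s)\ge2kN^{5/6}.\tag{3.3}$$

## IV. RESULT FOR LARGE $N$

### A. Shape of the adiabatic barrier

Define

$$w(s)=\inf\Big\{\int e(\rho(x))\,d^3x:\ \rho\ge0,\ \int\rho=1,\ 2\int|x|^2\rho\le s^2\Big\},\tag{4.1}$$

$$s_*=\sqrt{\frac65}\,\Big(\frac3{4\pi\rho_*}\Big)^{1/3},\tag{4.2}$$

with $s_*=\infty$ if $\rho_*=0$.

**Theorem 3.** *As $N\to\infty$, $W_N(sN^{5/6})/N\to w(s)$ locally uniformly in $s>0$. The function $w$ is continuous. It is strictly decreasing and larger than $e_*$ for $s<s_*$, and it equals $e_*$ for $s\ge s_*$.*

This is a local-density limit of the kind known for slowly varying external fields [18]. Its lower bound uses the sliding localization of [19].

For $\ell\ge2$, choose $\theta$ with $\sum_{z\in\mathbb Z^3}\theta(x-\ell z)^2=1$ and $|\nabla\theta|\le C$. Let it equal 1 on the centered cube of side $\ell-1$ and vanish outside that of side $\ell+1$. Given a normalized state $\phi$, draw $X$ from $|\phi|^2$ and a shift $\tau$ uniformly from $[0,\ell]^3$. Then give each particle $i$, independently, the label $z$ with probability $\theta(x_i-\tau-\ell z)^2$. Let $n_z$ count the particles with label $z$, and put $\ell'=\ell+2$. Appendix B proves the following.

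**Lemma 2.** $\displaystyle\langle H\rangle_\phi\ge\mathbb E\sum_z\ell'^3e(n_z/\ell'^3)-\frac C\ell\langle Q\rangle_\phi.$

*Proof of Theorem 3.*

*Properties of $w$.* As a function of $s^2$, $w$ is finite, convex and nonincreasing, with limit $e_*$. In particular it is continuous. A uniform ball of density $\rho_*$ shows that $w=e_*$ for $s\ge s_*$.

Conversely, let $w(s)=e_*$. By (2.6), a minimizing sequence has $\int(\rho-\rho_1)_+\to0$ for each $\rho_1>\rho_*$. Among densities bounded by $\rho_1$ and of given mass, the uniform ball has the least second moment. Letting $\rho_1\downarrow\rho_*$ gives $s\ge s_*$. Strict decrease below $s_*$ now follows from convexity.

*Equicontinuity.* By (V1), $\sup_r|V(tr)-V(r)|/\omega(r)\to0$ as $t\to1$. Both $S$ and the kinetic part of $h_R$ are at most $C(h_R+BN)$. Thus, uniformly in $N$ and $R$,

$$W_N(tR)+BN=[1+o(1)]\,[W_N(R)+BN]\qquad(t\to1).\tag{4.3}$$

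It therefore suffices to prove convergence at fixed $s$.

*Upper bound.* Take a near-minimizer of (4.1) and average it over a grid of small side $\zeta$. By convexity this does not raise $\int e(\rho)$. Move the mass of all very distant cubes into the nearest of them, at an arbitrarily small cost in energy. Finitely many occupied cubes remain, with densities $\rho_z$.

Magnify the grid by $N^{1/3}$. In each cube put the Dirichlet ground state of $N\zeta^3\rho_z+O(1)$ particles, leaving gaps of width 1. The product state has energy at most $N\sum_z\zeta^3e(\rho_z)+o(N)$. This bound persists when the cube centers are dilated by a factor $\ge1$.

We can thus arrange that $R/N^{5/6}=s+O(\zeta)$ on the support of the state. Its energy is at least the minimum of $W_N$ over this range of $R$. By (4.3), letting $N\to\infty$ and then $\zeta\to0$ gives $\limsup W_N/N\le w(s)$.

*Lower bound.* Let $R_0=sN^{5/6}$. Take for $F$ the ground state of $h_{R_0}$ times a bump function of $R$ on $[R_0,R_0+1]$, and multiply by a broad center-of-mass function. The estimate behind (4.3) and the upper bound give $\langle H\rangle\le W_N(R_0)+o(N)$. Then $\langle Q\rangle=O(N)$ by (2.2).

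For each outcome in Lemma 2, let $\nu$ be the density equal to $n_z/\ell'^3$ on the cube of side $\ell'$ centered at $\ell'z$. It has mass $N$. With $p=(\ell'/\ell)(\bar x-\tau)$, the triangle inequality gives

$$\Big[2\int|x-p|^2\nu\Big]^{1/2}\le\frac{\ell'}\ell\,\big(R_0+1+C\ell\sqrt N\big).$$

After rescaling by $N^{1/3}$, the sum in Lemma 2 is $\int e(\nu)\ge Nw(s\ell'/\ell+o(1))$. Let $N\to\infty$ and then $\ell\to\infty$. ∎

### B. Radius of the nonadiabatic barrier

For $\delta>0$, let $R_N(\delta)$ be the largest radius such that $U_N-E\ge\delta N$ on $(0,R_N(\delta))$. This is the radius of the barrier at the height $\delta$ per particle above the level. Define $s_\delta$ by $w(s_\delta)=e_*+\delta$. By Theorems 2 and 3 it exists, and $s_\delta\uparrow s_*$ as $\delta\downarrow0$.

**Theorem 4.** *(a) For any sequence of bound states with $N\to\infty$ and any $s<s_*$,*

$$\liminf\frac{R_N(\delta)}{N^{5/6}}\ge s_\delta,\qquad\limsup\frac{\ln P(s)}{N^{4/3}}\le-2\int_s^{s_*}\sqrt{w(t)-e_*}\,dt.\tag{4.4}$$

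*(b) Let $\rho_*>0$. For any sequence of ground states with $N\to\infty$ and any $s'>s>s_*$,*

$$\limsup\frac{R_N(\delta)}{N^{5/6}}\le s_*,\qquad\ln\frac{P(s')}{P(s)}=o(N^{4/3}).\tag{4.5}$$

*Hence the ground-state barrier radius, divided by $N^{5/6}$, tends to $s_*$ as $N\to\infty$ and then $\delta\to0$.*

*Proof of (a).* Theorems 2 and 3 give $U_N-E\ge N[w(t)-e_*-o(1)]$ throughout $R\le tN^{5/6}$. This proves the first claim. For the second, integrate (3.3) and use $P\le1$. ∎

Part (b) does not follow from Theorem 3. The nonadiabatic term in $U_N$ could extend the barrier, for instance if the cluster were elongated or fragmented. We exclude this by gathering typical configurations into a ball while controlling the ground state $\Psi>0$ along the way.

Regard $u=\ln\Psi$ as a translation-invariant function on $\mathbb R^{3N}$. Fix a smooth $g$ supported in the unit ball of $\mathbb R^3$ with $\int g^2=1$, and put

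$$\bar u(X)=\int u(X+Y)\prod_ig(y_i)^2\,dY.$$

Appendix C proves the following transport estimates, which are in the spirit of [20].

**Lemma 3.** *For every real normalized $\phi\in H^1(\mathbb R^{3N})$ and all configurations $X,Y$,*

$$|\langle\nabla u\rangle_\phi|\le[2(\langle H\rangle_\phi-E_N)]^{1/2},\tag{4.6}$$

$$\langle|u-\bar u|\rangle_\phi\le C[N\langle T+Q\rangle_\phi]^{1/2},\tag{4.7}$$

$$|\bar u(X)-\bar u(Y)|\le C|X-Y|\,[Q(X)+Q(Y)]^{1/2}.\tag{4.8}$$

*Proof of (b).* Fix $s>s_*$ and a small $\gamma>0$. We choose parameters $\kappa\le\eta\le\gamma$ below, and take $N$ large last. The constants $C$ do not depend on these parameters.

*Step 1: typical configurations.* Let $\chi$ be the normalized product of $\Psi e^{-\eta\sqrt NR}$ and a broad center-of-mass function. Since $|\nabla R|^2=2$, the ground-state identity (C1) gives

$$\langle H\rangle_\chi\le E_N+\eta^2N+1\le N(e_*+2\eta^2).$$

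So $\langle T+Q\rangle_\chi\le CN$. With $\rho_1=(1+\gamma)\rho_*$, Lemma 2 and (2.6) give

$$c(\rho_1)\,\mathbb E\sum_z(n_z-\rho_1\ell'^3)_+\le(2\eta^2+C/\ell)N.$$

Choose $\eta$ small and $\ell$ large, so that this expectation is at most $\gamma N/8$ and $(1+\gamma)(\ell'/\ell)^3<1+2\gamma$.

A cube of side $b$ contains particles of at most $(b/\ell+3)^3$ labels. By Markov's inequality and (4.7), there is therefore a translation-invariant set $\mathcal G$, of $\chi^2$-probability at least $1/2$, on which:

1. $Q(X)\le CN$ and $u(X)\le\bar u(X)+CN$.
2. After at most $\gamma N$ particles are deleted, every cube of side $b\ge b_0$ contains at most $(1+2\gamma)\rho_*b^3$ particles. Here $b_0$ is independent of $N$.

*Step 2: packing into blocks.* Fix $X\in\mathcal G$ with $\bar x=0$, so that $|X|=R/\sqrt2$. Choose an integer $M$ and a length $L$, independent of $N$ and $X$, with

$$M=\rho_*L^3,\qquad E(M,L-1)\le M(e_*+\kappa^2).$$

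Divide space into *cells* of side $L$ centered on $L\mathbb Z^3$. Group them into *boxes* of side $b$, the least multiple of $L$ exceeding $b_0+\kappa|X|/\sqrt N$. If $J$ boxes are occupied, then either $J\le C$ or $|X|^2\ge b^2J^{5/3}/C$. Hence $J\le C(N/\kappa^2)^{3/5}=o(N)$, uniformly in $X$.

Assign the particles of each box to its cells, $M$ at a time. A box has room for $\rho_*b^3$ particles, and there are at most $N/(\rho_*b^3)$ overfull boxes. By property 2, at most $3\gamma N$ particles are left over in total. Assign the leftovers of each box, again $M$ at a time, to the nearest empty cells.

At most $2J$ cells are partly filled, so at most $N/M+2J$ cells are used. Their total volume is at most $2N/\rho_*$. An empty cell is therefore always available within a distance $CN^{1/3}$.

In each used cell, put the assigned particles into the Dirichlet ground state of the concentric cube of side $L-1$. Call this a *block*, and let $\phi$ be the product of all blocks. By (V1) and (2.5),

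$$\langle H\rangle_\phi-E_N\le2\kappa^2N.\tag{4.9}$$

The same bound holds after any translations of the blocks that keep their cells from overlapping. It also implies $\langle T+Q\rangle_\phi\le CN$.

Every $Y$ in the support of $\phi$ satisfies $|X-Y|\le C(\kappa|X|+\sqrt\gamma N^{5/6})$. Average (4.8) over $Y$ with the weight $\phi^2$, and use (4.7) and property 1:

$$u(X)\le\langle u\rangle_\phi+C\kappa\sqrt N|X|+C\sqrt\gamma N^{4/3}.\tag{4.10}$$

*Step 3: moving the blocks.* Let $c_k$ be the centers of the used cells. Let $c_k'$ be equally many points of $L\mathbb Z^3$ nearest to the origin, numbered so that $\sum_k|c_k-c_k'|^2$ is least. Move all blocks simultaneously along straight lines in three stages,

$$c_k\to3c_k\to3c_k'\to c_k'.$$

Cells do not overlap in the first or the last stage. For the middle stage we use an observation from assignment-based motion planning [21]. Minimality gives $(c_k-c_l)\cdot(c_k'-c_l')\ge0$, so two centers always stay at least $3L/\sqrt2$ apart. This exceeds the cell diameter $\sqrt3L$.

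Thus (4.9) holds throughout. Each stage translates the state rigidly in $\mathbb R^{3N}$, and the total length is at most $C(|X|+N^{5/6})$. By (4.6), the final state $\phi'$ satisfies

$$\langle u\rangle_\phi\le\langle u\rangle_{\phi'}+C\kappa\sqrt N\,(|X|+N^{5/6}).\tag{4.11}$$

The final cells fill a ball of volume $[1+o(1)]N/\rho_*$, with at most $M$ particles each. So $R\le[s_*+o(1)]N^{5/6}\le sN^{5/6}$ on the support of $\phi'$, and $\bar x$ ranges over a volume $O(N)$. Moreover $\phi'^2\le e^{O(N)}$, since there are finitely many kinds of blocks. Jensen's inequality gives

$$2\langle u\rangle_{\phi'}\le\ln\langle\Psi^2\rangle_{\phi'}\le\ln P(s)+O(N).\tag{4.12}$$

*Step 4: conclusion.* Take $\kappa$ to be a sufficiently small multiple of $\eta$. Equations (4.10)–(4.12) then give

$$\Psi(X)^2\le P(s)\exp\big(C\sqrt\gamma N^{4/3}+\eta\sqrt NR\big)\qquad(X\in\mathcal G).$$

Integrate over the internal coordinates, using $\int e^{-\eta\sqrt NR}R^{2D}dR\,d\Omega\le e^{CN\ln N}$:

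$$P(s')\,e^{-2\eta s'N^{4/3}}\le\int\Psi^2e^{-2\eta\sqrt NR}\le2\int_{\mathcal G}\Psi^2e^{-2\eta\sqrt NR}\le2P(s)\,e^{C\sqrt\gamma N^{4/3}+CN\ln N}.$$

Since $\eta\le\gamma$ and $\gamma$ is arbitrary, the second claim of (4.5) follows.

Finally, suppose that $R_N(\delta)\ge s'N^{5/6}$ along a subsequence. Then (3.3) gives $\ln[P(s')/P(s)]\ge2\sqrt\delta\,(s'-s)N^{4/3}$, a contradiction. This proves the first claim. ∎

The power $N^{4/3}$ in (4.4) is the one expected from hydrodynamic tunneling arguments [22].

### C. Application to $^4$He

We take the self-binding of helium as an empirical input and identify $\rho_*$ with the measured density of the liquid, $0.0218$ Å$^{-3}$ [23]. With $r_{\rm vdW}=5.08\,a_0$, Eq. (4.2) gives

$$R_N\simeq2.43\ \text{Å}\times N^{5/6}\approx0.90\,N^{5/6}\,r_{\rm vdW}.\tag{4.13}$$

A ball of close-packed cores of diameter $r_{\rm vdW}$ would have the coefficient 0.61. The barrier thus ends about 1.5 times farther out than the geometrically excluded region. The corresponding factors in [5] are $\sqrt2$ for $N=3$ and $\sqrt3$ for $N=4$.

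For $N=3$ and 4, Eq. (4.13) gives $2.3\,r_{\rm vdW}$ and $2.9\,r_{\rm vdW}$, close to the values $2\,r_{\rm vdW}$ and $3\,r_{\rm vdW}$ of [5]. This agreement is only an observation, since Theorem 4 is asymptotic.

## V. SUMMARY

The following conclusions hold for potentials satisfying (V1) and (V2).

(i) The barrier conjectured in [5] exists for every $N\ge3$ and every bound state. For a self-bound bulk, the ground-state barrier ends asymptotically at $s_*N^{5/6}$. The rule $(N-1)\,r_{\rm vdW}$ therefore does not continue to large $N$. The probability of penetrating a fixed fraction of this radius is at most $\exp(-cN^{4/3})$. Potentials with the same $\rho_*$ have the same limiting radius, and potentials with the same equation of state have the same limiting adiabatic barrier.

(ii) The critical scattering lengths of ground and excited states are Lipschitz functions of the potential, uniformly in $N$. Their sensitivity to short-range details thus stays bounded as the cluster grows. We have not evaluated the constant, so this does not reproduce the 0.2% spread found for $N=4$.

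(iii) It remains open whether the Efimov resonances of deep potentials have the same barrier.

## APPENDIX

### A. Proof of Lemma 1

The argument combines Dyson's nearest-neighbor method [24] with sliding [19]. Related bounds for potentials with a small negative part appear in [25].

We first show that

$$S\le C(T+K).\tag{A1}$$

Let $d_i$ be the distance from particle $i$ to its nearest neighbor. At most $2K$ particles have $d_i\le1$. By (2.2), applied to these particles alone, the pairs among them contribute at most $CK$ to $S$.

Any other pair can be written $(i,j)$ with $d_j\ge d:=\max(d_i,1)$. For fixed $i$, such particles $j$ are at least $d$ from $x_i$ and from each other. Hence $\sum_j\omega(r_{ij})\le Cd^{-4}\le C\omega(d_i)$, and

$$S\le CK+C\sum_i\omega(d_i).$$

Fix all particles except $i$, and divide space into their Voronoi cells. On a ray from the center of a cell, $d_i$ is the radial coordinate $r$. On a ray of any length $r_1$,

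$$\int_0^{r_1}\omega\,\phi^2r^2dr\le C\int_0^{r_1}(\phi'^2+1_{r\le1}\phi^2)\,r^2dr.$$

The part $r\le1$ is trivial. For $r>1$ and $r'\in[\frac12,1]$, the Schwarz inequality gives $\phi(r)^2\le2\phi(r')^2+4\int_0^{r_1}\phi'^2t^2dt$. Average this over $r'$ and use $\int\omega r^2dr<\infty$. Integrating over rays and summing over cells and over $i$ proves (A1).

Next consider $n$ particles in a cube of side $\ell\ge1$ with Neumann walls. We claim that $\mu T+\mathcal V-\alpha K\ge0$ for all $n$, once $\mu\ge\mu(\ell)$.

For $n\le1$ this is trivial. For $n\ge C\ell^3$ it follows from $\mathcal V-\alpha K\ge\frac\alpha2Q-Bn$ and $Q\ge n^2/(C\ell^3)$. For each of the finitely many other $n$, the lowest eigenvalue tends, as $\mu\to\infty$, to the mean of $\mathcal V-\alpha K$ over the cube. This mean is positive. Indeed, averaging (V2) over $N$ independent uniform points and letting $N\to\infty$ shows that the pair average of $V-2\alpha1_{r\le1}$ is nonnegative.

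Sum the claim over a grid of such cubes, and average over translations of the grid. A pair at distance $r$ is split with probability at most $\sqrt3\,r/\ell$. Therefore

$$0\le\mu T+\mathcal V-\alpha K+\frac C\ell S.$$

By (A1), the last term is at most $\frac\alpha2(T+K)$ for large $\ell$. Then $(\mu+\alpha)T+\mathcal V\ge\frac\alpha2(T+K)$, and a second use of (A1) proves the lemma. ∎

### B. Proof of Lemma 2

For a shift $\tau$ and labels $\mathbf z=(z_1,\dots,z_N)$, put $\phi_{\mathbf z}=\phi\prod_i\theta(x_i-\tau-\ell z_i)$. The IMS localization identity reads

$$\langle H\rangle_\phi=\sum_{\mathbf z}\langle\phi_{\mathbf z},H\phi_{\mathbf z}\rangle-\frac12\Big\langle\sum_{i,z}|\nabla\theta(x_i-\tau-\ell z)|^2\Big\rangle_\phi.$$

The $\tau$-average of the last term has size at most $CN/\ell$.

Two particles at distance $r$ receive different labels with probability at most $C(1+r)/\ell$. Dropping all interactions between different labels thus costs at most $C\langle S\rangle_\phi/\ell\le C\langle Q\rangle_\phi/\ell$.

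The particles with label $z$ are confined to a cube of side $\ell+1$. Their energy is at least $E(n_z,\ell+1)$, which is at least $\ell'^3e(n_z/\ell'^3)$ by (2.3). ∎

### C. Proof of Lemma 3

For fixed $N$ the potential is bounded, so $\nabla u$ is bounded by Harnack's inequality and interior gradient estimates. Integration by parts in $H\Psi=E_N\Psi$ gives

$$\|\nabla\phi-\phi\nabla u\|^2=2(\langle H\rangle_\phi-E_N).\tag{C1}$$

Since $\int\phi\nabla\phi=0$, the Schwarz inequality gives (4.6).

Equations (C1) and (2.2) also give $\langle|\nabla u|\rangle_\phi\le C\langle T+Q\rangle_\phi^{1/2}$. The right side changes by a bounded factor when $\phi$ is translated by at most 1 in each $x_i$. Now write

$$u(X+Y)-u(X)=\int_0^1Y\cdot\nabla u(X+tY)\,dt,\qquad|Y|\le\sqrt N,$$

and average over $X$ and $Y$. This proves (4.7).

Taking $\phi$ to be the product of the functions $g$ centered at the $x_i$ gives

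$$|\nabla\bar u(X)|\le CQ(X)^{1/2}.\tag{C2}$$

To prove (4.8), join $X$ to $Y$ by the random path $Z(t)$ with

$$z_i(t)=x_i+t(y_i-x_i)+\min(t,1-t)\,|y_i-x_i|\,\xi_i,$$

where the $\xi_i$ are independent and uniform in the unit ball. Its speed is at most $2|X-Y|$. By (C2) and the symmetry between $X$ and $Y$, it suffices to show that $\mathbb E\,Q(Z(t))\le CQ(X)$ for $t\le\frac12$.

Put $r_i=t|y_i-x_i|$. Then $z_i$ is uniform in a ball of radius $r_i$ and lies within $2r_i$ of $x_i$. For $j\ne i$ with $r_j\le r_i$,

$${\rm Prob}(|z_i-z_j|\le1)\le C(1+r_i)^{-3}\,1_{|x_i-x_j|\le1+4r_i}.$$

Let $\nu(x)=\sum_j1_{|x-x_j|\le1}$, and let $\mathcal M\nu$ be its Hardy–Littlewood maximal function. The sum of the right side over $j$ is at most $C\mathcal M\nu(x)$ for every $x$ within distance 1 of $x_i$. Average over these $x$ and sum over $i$. The maximal inequality $\|\mathcal M\nu\|_2\le C\|\nu\|_2$ then gives

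$$\mathbb E\,Q(Z(t))\le N+C\int\nu\,\mathcal M\nu\le N+C\int\nu^2\le CQ(X).\qquad∎$$
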